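\documentclass{amsart}
\usepackage{hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Moves on $2$-graphs generating diagonal-preserving Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckhardt, Fieldhouse, Gent, Gillaspy, Gonzales, and Pask [EFG+22] proposed to classify higher-rank graph $C^*$-algebras by moves on the underlying graphs. We prove a completeness theorem for this program. Let $\Lambda$ and $\Gamma$ be finite, source-free, cofinal $2$-graphs; this covers all finite source-free $2$-graphs with simple $C^*$-algebras. There is a diagonal-preserving Morita equivalence between $C^*(\Lambda)$ and $C^*(\Gamma)$ if and only if $\Lambda$ and $\Gamma$ are related by five moves: in-splitting, out-splitting, weighted delay, sink deletion, and exchange of colors. Weighted delay is a new move, and the known delay cannot replace it. The result is the rank-two form of the theorems of Parry--Sullivan and Matsumoto--Matui.
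\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classification of Cuntz--Krieger algebras \cite{CK} has two forms: one by $K$-theoretic invariants, and one by a list of modifications of the underlying graph. The second form comes from symbolic dynamics. Williams \cite{Wil} showed that conjugacy of shifts of finite type is generated by state splittings, and Parry and Sullivan \cite{PS} showed that adding delays generates flow equivalence. Matsumoto and Matui \cite{MM} identified the operator-algebraic meaning of these moves. Two irreducible shifts are flow equivalent exactly when their Cuntz--Krieger algebras are stably isomorphic by a map which preserves the diagonal (see \cite{CEOR} for the reducible case). One further move, the Cuntz splice, accounts for all Morita equivalences in the simple case \cite{Ror,Sor}. Eilers, Restorff, Ruiz, and S\o{}rensen \cite{ERRS} finally obtained a complete list of moves for all unital graph $C^*$-algebras.

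Higher-rank graphs, or $k$-graphs, were introduced by Kumjian and Pask \cite{KP00}. The search for a corresponding list of moves on $k$-graphs began with Eckhardt et al.~\cite{EFG}, who defined in-splitting, delay, sink deletion, and reduction, and showed that each preserves Morita equivalence. The list has since grown. Lippert \cite{Lip} generalized reduction, and Amann, Gallagher, Norton, and Ruiz \cite{AGNR} defined an out-splitting; their paper also describes splittings due to Listhartke and to Hargreaves, Nemeth, and Oberbillig. Brooker et al.~\cite{BGG} related in-splitting of $2$-graphs to that of textile systems. In another direction, Carlsen and Rout \cite{CR} characterized diagonal-preserving isomorphisms of $k$-graph algebras in terms of groupoids and orbit equivalence. These papers do not show that any list of moves is complete, and we know of no such theorem in rank greater than one.

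The present paper supplies one. We use five moves: in-splitting \texttt{(I)} and out-splitting \texttt{(O)} in a single color, weighted delay \texttt{(D)}, sink deletion \texttt{(S)}, and permutation of the colors \texttt{(T)}. Each is an explicit operation whose hypotheses can be checked on the edges and commuting squares. We call two $k$-graphs \emph{move equivalent} if, up to isomorphism, they are joined by a finite sequence of these moves and their inverses.

\begin{theorem}\label{thm:main}
Let $\Lambda$ and $\Gamma$ be finite, source-free, cofinal $2$-graphs. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ and $\Gamma$ are move equivalent.
\item The path groupoids $\G_\Lambda$ and $\G_\Gamma$ are equivalent.
\item There is an isomorphism $C^*(\Lambda)\otimes\mathcal K\to C^*(\Gamma)\otimes\mathcal K$ which carries $D_\Lambda\otimes c_0$ onto $D_\Gamma\otimes c_0$.
\item The two-sided path spaces $X_\Lambda$ and $X_\Gamma$ are flow equivalent (Definition \ref{def:flow}).
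\end{enumerate}
\end{theorem}

Cofinality holds whenever $C^*(\Lambda)$ is simple \cite{RS}, and we assume no aperiodicity. Thus on these $2$-graphs, every move which preserves the diagonal, whether known or yet to be found, is a composite of our five. The theorem has three limits. It does not treat non-cofinal graphs, and we do not prove completeness in rank $k\ge3$. It also does not classify the algebras once the diagonal is forgotten; Remark \ref{rmk:gap} shows that this would require more than one application of an analogue of the Cuntz splice.

The main difficulty is the implication (4)$\Rightarrow$(1). In rank one a flow equivalence only changes the speed along each orbit, and it is realized by delaying both graphs. In rank two it distorts each orbit by a bi-Lipschitz map of the plane, which depends on the point and can turn the positive quadrant far from its original position. A move changes only one coordinate of the plane. We find a height function which increases along the diagonals of both graphs, and then deform the other coordinate linearly. We show that every stage of this deformation is again the path space of a $2$-graph, and that nearby stages differ by moves. This argument is modeled on the convex cones of cross sections to a flow \cite{Fri}, and on the cones of expansive Markov directions studied by Nasu \cite{Nas} and Boyle--Lind \cite{BL}.

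The paper is organized as follows. Section \ref{sec:notation} fixes notation and defines flow equivalence. Sections \ref{sec:split}--\ref{sec:sink} treat the moves in every rank; in each case we check that the result is a $k$-graph with an equivalent groupoid. Section \ref{sec:split} also proves that the two splittings generate conjugacy (Theorem \ref{thm:williams}). Section \ref{sec:flow} converts an equivalence of groupoids into a flow equivalence, and Section \ref{sec:hyp} gives a criterion for a $\Z^k$-action to come from a $k$-graph. The deformation argument and the proof of Theorem \ref{thm:main} occupy Section \ref{sec:complete}.

\section{Notation}\label{sec:notation}

We write $e_1,\dots,e_k$ for the standard basis of $\Z^k$, which we order coordinatewise. We put $\one=(1,\dots,1)$ and $|n|=\sum_i|n_i|$. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d=(d_1,\dots,d_k)\colon\Lambda\to\N^k$ having the unique factorization property \cite{KP00}. The product $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$. We write $\Lambda^n=d^{-1}(n)$, and $\lambda(m,n)$ for the segment of $\lambda$ between degrees $m$ and $n$. Elements of $\Lambda^{e_i}$ are \emph{edges of color $i$}.

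\emph{All $k$-graphs in this paper are nonempty, finite, and source-free}: there are finitely many vertices and edges, and $v\Lambda^{e_i}\ne\emptyset$ for all $v$ and $i$. A vertex $v$ is a \emph{sink} if $\Lambda^{e_i}v=\emptyset$ for some $i$, and $\Lambda$ is \emph{essential} if it has no sinks. It is \emph{strongly connected} if $v\Lambda v'\ne\emptyset$ for all vertices $v,v'$, which implies that it is essential.

Let $\Lambda^\infty$ be the space of infinite paths, indexed by $\N^k$, and $X_\Lambda$ the space of two-sided paths, indexed by $\Z^k$ \cite{KP03}. Both are compact, and both carry shift maps $\sigma^n$. The \emph{future} of $x\in X_\Lambda$ is $x^+=x(0,\infty)\in\Lambda^\infty$, and its \emph{past} is $x(-\infty,0)$. A path is determined by its unit cubes along the diagonal, and any past and future which meet at a vertex concatenate to a unique two-sided path. If $\Lambda$ is essential, every finite path occurs in a point of $X_\Lambda$. We call $\Lambda$ \emph{cofinal} if for every vertex $v$ and every $z\in\Lambda^\infty$ there is $n$ with $v\Lambda z(n)\neq\emptyset$.

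If $\Lambda$ is strongly connected, then $X_\Lambda$ is topologically transitive and the points with finite orbit are dense. Indeed, any finite set of paths occurs in a cycle $\gamma$ with $d(\gamma)\ge\one$. The path which repeats $\gamma$ lies in the finite invariant set of fixed points of $\sigma^{d(\gamma)}$.

The \emph{path groupoid} is
\[
\G_\Lambda=\{(z,a-b,z'): z,z'\in\Lambda^\infty,\ a,b\in\N^k,\ \sigma^az=\sigma^bz'\},
\]
and the middle entry of an arrow is its \emph{degree}. We have $C^*(\Lambda)=C^*(\G_\Lambda)$, and the \emph{diagonal} is $D_\Lambda=C(\Lambda^\infty)$. Since the isotropy groups of $\G_\Lambda$ are torsion-free and abelian, the following is a case of \cite[Theorem 3.5 and Corollary 3.6]{CRST}.

\begin{theorem}\label{thm:CRST}
For $k$-graphs $\Lambda$ and $\Gamma$, conditions {\rm(2)} and {\rm(3)} of Theorem \ref{thm:main} are equivalent. They hold if and only if the pairs $(C^*(\Lambda),D_\Lambda)$ and $(C^*(\Gamma),D_\Gamma)$ are Morita equivalent. They also hold if and only if some Hausdorff \'etale groupoid contains $\G_\Lambda$ and $\G_\Gamma$ as its reductions to two complementary full open sets.
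\end{theorem}

Reduction to a full compact open set, and pullback along a surjective local homeomorphism of unit spaces, both preserve the equivalence class of an ample groupoid \cite[Section 3]{FKPS}.

By a \emph{$\Z^k$-space} we mean a compact, totally disconnected metric space with an action $\sigma$ of $\Z^k$. We borrow the next notion from the theory of Smale spaces; see \cite{KP03}.

\begin{definition}
A \emph{bracket} on a $\Z^k$-space $X$ is a continuous map $[\cdot,\cdot]$ from a neighborhood of the diagonal of $X\times X$ to $X$ such that
\[
[x,x]=x,\qquad [[x,y],z]=[x,z]=[x,[y,z]],\qquad \sigma^n[x,y]=[\sigma^nx,\sigma^ny]
\]
whenever the points are sufficiently close (depending on $n$). We identify brackets which agree near the diagonal. Nearby points $x,y$ are \emph{future-related} if $[x,y]=x$, and \emph{past-related} if $[x,y]=y$. Set $\rho^+(x,y)=\dist(x,y)$ for future-related points and $\rho^+(x,y)=\infty$ otherwise. Define $\rho^-$ likewise for past-related points.
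\end{definition}

On $X_\Lambda$ we let $[x,y]$ be the path with the past of $x$ and the future of $y$. A conjugacy $X_\Lambda\to X_\Gamma$ is a sliding block code, and so it preserves brackets.

A \emph{cocycle} on $X$ is a continuous map $u$ from $X\times\Z^k$ to a discrete abelian group with $u(x,n+n')=u(x,n)+u(\sigma^nx,n')$. Cocycles are \emph{cohomologous} if they differ by a coboundary $b(\sigma^nx)-b(x)$ with $b$ continuous. For each $a\in\Z^k$, the cocycle $u(\sigma^ax,n)$ is cohomologous to $u$. For $\Z^l$-valued cocycles, compactness gives $|u(x,n)|\le C|n|$. The \emph{standard cocycle} $c=(c_1,\dots,c_k)$ is $c(x,n)=n$. A functor $f$ from $\Lambda$ to $\Z^l$ defines a cocycle on $X_\Lambda$ by $f(x,n)=f(x(0,n))$ for $n\ge0$.

We will need the following standard fact.

\begin{lemma}\label{lem:dense}
A quasi-isometric embedding $F\colon\Z^k\to\Z^k$ has $R$-dense image, where $R$ depends only on the quasi-isometry constants.
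\end{lemma}

\begin{proof}
Extend $F$ affinely over a periodic triangulation of $\R^k$. On a large sphere, the homotopy $F(\xi)-F(-s\xi)$, $0\le s\le1$, stays far from $0$ and joins $F-F(0)$ to an odd map. Odd maps of spheres have odd degree, so the extension is onto.
\end{proof}

\begin{definition}\label{def:flow}
A \emph{time change} of $X$ is a cocycle $w\colon X\times\Z^k\to\Z^k$ such that $|w(x,n)|\ge\varepsilon|n|-K$ for some $\varepsilon,K>0$. The action
\[
n\cdot(x,m)=(\sigma^nx,\,m-w(x,n))
\]
of $\Z^k$ on $X\times\Z^k$ is free and proper, and it is cocompact by Lemma \ref{lem:dense}. Let $X^w$ be the quotient, and $\langle x,m\rangle$ the class of $(x,m)$. The quotient map is a covering, and $X^w$ is a $\Z^k$-space under $\sigma^j\langle x,m\rangle=\langle x,m+j\rangle$. A bracket on $X$ descends to $X^w$ by the local formula $[\langle x,m\rangle,\langle y,m\rangle]=\langle[x,y],m\rangle$.

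We say that $X_\Lambda$ and $X_\Gamma$ are \emph{flow equivalent} if there are a time change $w$ of $X_\Lambda$ and a bracket-preserving conjugacy $X_\Lambda^w\cong X_\Gamma$.
\end{definition}

Cohomologous time changes give conjugate spaces. The next lemma moves cocycles from $X$ to $X^w$.

\begin{lemma}\label{lem:transfer}
Let $Y=X^w$, and let $y\mapsto(x_y,m_y)$ be a continuous section of the covering $X\times\Z^k\to Y$. Define $\nu\colon Y\times\Z^k\to\Z^k$ by
\[
(x_{\sigma^jy},m_{\sigma^jy})=\nu(y,j)\cdot(x_y,m_y+j).
\]
For a cocycle $u$ on $X$, let $\tilde u(y,j)=u(x_y,\nu(y,j))$. This is a cocycle on $Y$, and:
\begin{enumerate}
\item $\tilde w$ is cohomologous to the standard cocycle;
\item $\nu(\langle x,0\rangle,w(x,n))-n$ is bounded uniformly in $x$ and $n$;
\item if $u$ is a time change, then so is $\tilde u$, and $Y^{\tilde u}\cong X^u$.
\end{enumerate}
\end{lemma}

\begin{proof}
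The map $\nu$ is a cocycle because the action is free, and hence so is $\tilde u$. Part (1) is the identity $\tilde w(y,j)=j+m_y-m_{\sigma^jy}$. Part (2) follows from properness, since $\sigma^{w(x,n)}\langle x,0\rangle=\langle\sigma^nx,0\rangle$ and the section has compact image. By (1), $\nu$ is a time change, and therefore so is $\tilde u$ when $u$ is. The map $\langle y,i\rangle\mapsto\langle x_y,i\rangle$ from $Y^{\tilde u}$ to $X^u$ is well defined, continuous, and equivariant. It is onto because every orbit of $X$ contains some $x_y$. If $x_{y'}=\sigma^nx_y$, then $j=m_{y'}+w(x_y,n)-m_y$ satisfies $\sigma^jy=y'$ and $\nu(y,j)=n$. This proves injectivity.
\end{proof}

\section{Splitting}\label{sec:split}

The in-splitting of \cite{EFG} divides the edges of all colors at one vertex, and some $k$-graphs admit no such division. We instead divide the edges of one color, at any number of vertices. Similar ideas underlie the splittings described in \cite{AGNR}. In this section all $k$-graphs are essential.

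\begin{definition}\label{def:split}
A finite clopen partition $P$ of $\Lambda^\infty$ is \emph{stable} if the paths in each $A\in P$ have a common range $r(A)$, and if for every $\lambda$ with $s(\lambda)=r(A)$ the set $\lambda A$ lies in a single member $\lambda\cdot A$ of $P$. Put
\[
\Lambda_P=\{(\lambda,A):s(\lambda)=r(A)\},\qquad s(\lambda,A)=A,\qquad r(\lambda,A)=\lambda\cdot A,
\]
with degree $d(\lambda)$ and product $(\lambda,\mu\cdot A)(\mu,A)=(\lambda\mu,A)$. The partition $P_n$ into cylinder sets of degree $n$ is stable. If $P$ is refined by $P_{e_i}$, we call $\Lambda_P$ an \emph{in-splitting of $\Lambda$ in color $i$}. An \emph{out-splitting} is the opposite of an in-splitting of $\Lambda^{\mathrm{op}}$. These are the moves \texttt{(I)} and \texttt{(O)}.
\end{definition}

In terms of edges, an in-splitting in color $i$ is an equivalence relation $\approx$ on $\Lambda^{e_i}$ such that $e\approx e'$ implies $r(e)=r(e')$ and $(ge)(0,e_i)\approx(ge')(0,e_i)$ for every edge $g$ with $s(g)=r(e)$. The new vertices are the equivalence classes.

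\begin{examples}
\begin{enumerate}
\item A partition $\mathcal E_1\cup\mathcal E_2$ satisfying the pairing condition of \cite{EFG} restricts to such a relation on the edges of any one color. So the in-splitting of \cite{EFG} is a case of \texttt{(I)}.
\item Let $B_n$ be the graph with one vertex and $n$ loops. The $2$-graph $B_2\times B_2$ has no in-splitting in the sense of \cite{EFG}, but $P_{e_1}$ splits its vertex in two.
\end{enumerate}
\end{examples}

A stable partition $Q$ for $\Lambda^{\mathrm{op}}$ is a partition of the pasts of $\Lambda$. We write $\Lambda^Q=((\Lambda^{\mathrm{op}})_Q)^{\mathrm{op}}$.

\begin{theorem}\label{thm:splitKG}
Both $\Lambda_P$ and $\Lambda^Q$ are essential $k$-graphs. Their two-sided path spaces are conjugate to $X_\Lambda$, and their groupoids are equivalent to $\G_\Lambda$. Moreover $\Lambda_P^\infty$ is conjugate to $\Lambda^\infty$.
\end{theorem}

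\begin{proof}
Each factorization of $\lambda$ lifts uniquely to one of $(\lambda,A)$, so $\Lambda_P$ is a $k$-graph. Given $z\in\Lambda^\infty$, label position $n$ by the member of $P$ containing $\sigma^nz$. This lifts $z$ to $\Lambda_P^\infty$. Any lift, with labels $A_n$, is this one: the closed set $A_m$ contains $z(m,n)A_n$ for all $n\ge m$, and so contains $\sigma^mz$. Hence the one-sided path spaces are conjugate, and so are their inverse limits, the two-sided path spaces. Every $A$ lies on a two-sided path, so $\Lambda_P$ is essential, and $\G_{\Lambda_P}\cong\G_\Lambda$.

Taking opposites gives the claims about $\Lambda^Q$, except the one on groupoids. The infinite paths of $\Lambda^Q$ are the pairs $(A,z)$ where the pasts in $A\in Q$ end at $r(z)$. The map $(A,z)\mapsto z$ is an equivariant surjective local homeomorphism. For large $N$, the point $\sigma^{N\one}(A,z)$ depends only on $z$. So $\G_{\Lambda^Q}$ is the pullback of $\G_\Lambda$.
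\end{proof}

\begin{lemma}\label{lem:onesided}
For any stable $P$, the graphs $\Lambda$ and $\Lambda_P$ are joined by moves \texttt{\upshape(I)} and their inverses. The same is true of $\Lambda$ and $\Gamma$ whenever $\Lambda^\infty$ and $\Gamma^\infty$ are conjugate.
\end{lemma}

\begin{proof}
The partition $P'=P\vee P_n$ is stable. The color-$i$ edges of $\Lambda_{P'}$ have cylinder sets $eA$, with $e\in\Lambda^{e_i}$ and $A\in P'$, and these refine $P\vee P_{n+e_i}$. So $\Lambda_{P\vee P_{n+e_i}}$ is an in-splitting of $\Lambda_{P\vee P_n}$. For large $n$ we have $P\vee P_n=P_n$. Thus in-splittings lead from $\Lambda_P$ to $\Lambda_{P_n}$, and likewise from $\Lambda=\Lambda_{P_0}$ to $\Lambda_{P_n}$.

Now identify $\Lambda^\infty$ with $\Gamma^\infty$, and let $P$ be the partition into $\Gamma$-cylinders of large degree. By uniform continuity, each $A\in P$ has a single range in $\Lambda$, and prefixing an edge of $\Lambda$ to the paths in $A$ agrees with prefixing a single edge of $\Gamma$. So $P$ is stable for both graphs. In both $\Lambda_P$ and $\Gamma_P$, the paths of degree $m$ with source $A$ are then the same inverse branches of $\sigma^m$ over $A$. Hence $\Lambda_P\cong\Gamma_P$.
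\end{proof}

The next theorem is due to Williams \cite{Wil} for $k=1$. There is a decomposition theorem for general $\Z^2$ shifts of finite type \cite{JM}, but we need the intermediate objects to be $k$-graphs.

\begin{theorem}\label{thm:williams}
Essential $k$-graphs $\Lambda$ and $\Gamma$ have conjugate two-sided path spaces if and only if they are joined by moves \texttt{\upshape(I)} and \texttt{\upshape(O)} and their inverses.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:splitKG}. Let $\Theta\colon X_\Lambda\to X_\Gamma$ be a conjugacy. Both $\Theta$ and $\Theta^{-1}$ are sliding block codes. After composing with a shift, we may therefore assume that $\Theta(x)^+$ determines $x^+$. There is then $N$ such that, when $x^+=y^+$, the truth of $\Theta(x)^+=\Theta(y)^+$ depends only on $x(-N\one,N\one)$ and $y(-N\one,N\one)$. Replace $\Lambda$ by $\Lambda_{P_{N\one}}$. This does not change the futures, and the new past of $x$ is $x(-\infty,N\one)$. So the truth of this equation now depends only on bounded portions of the two pasts.

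Call two pasts $a,a'$ equivalent if they end at the same vertex and $\Theta(az)^+=\Theta(a'z)^+$ for one, hence every, future $z$ at that vertex. The classes form a finite clopen partition $Q$, which is stable because $\Theta$ commutes with the shifts. The map $(A,z)\mapsto\Theta(az)^+$, for $a\in A$, is a conjugacy from $(\Lambda^Q)^\infty$ to $\Gamma^\infty$. By Lemma \ref{lem:onesided} and its opposite, $\Gamma$ is joined to $\Lambda^Q$ by in-splittings, and $\Lambda^Q$ is joined to $\Lambda$ by out-splittings.
\end{proof}

\begin{remark}\label{rmk:functor}
Let $u$ be a cocycle on $X_\Lambda$. For large $N$, the value $u(\sigma^{N\one}x,e_i)$ depends only on $x(0,2N\one+e_i)$, which is an edge of $\Lambda_{P_{2N\one}}$. So after in-splitting, $u$ is cohomologous to the cocycle of a functor, whose values on edges of color $i$ are values of $u(\cdot,e_i)$.
\end{remark}

\section{Weighted delay}\label{sec:delay}

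The delay of \cite{EFG} subdivides an edge together with every edge parallel to it across a chain of squares. Our version allows the opposite sides of a square to be subdivided differently. The other colors absorb the difference.

\begin{definition}\label{def:delay}
Let $\Lambda$ be essential. A \emph{weight} is a functor $f\colon\Lambda\to\Z$ with $f\ge1$ on edges of color $1$ and $f\le0$ on all other edges. We regard an edge $e$ of color $1$ as having length $f(e)$.

A \emph{marked path} is a triple $(\lambda;j,l)$, where $\lambda\in\Lambda$ and $j,l\in\N$ satisfy $j+l\le f(\lambda)$ and the following conditions:
\begin{itemize}
\item either $j=0$, or $\lambda=e\lambda'$ for an edge $e$ of color $1$ with $j<f(e)$;
\item either $l=0$, or $\lambda=\lambda'e$ for an edge $e$ of color $1$ with $l<f(e)$.
\end{itemize}
We think of it as $\lambda$ with $j$ units removed at the range and $l$ units removed at the source. Its degree is
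\[
(f(\lambda)-j-l,\ d_2(\lambda),\dots,d_k(\lambda)).
\]
The marked paths of degree $0$ are the \emph{old vertices} $(v;0,0)$ and the \emph{new vertices} $(e;j,f(e)-j)$ with $0<j<f(e)$. The range of $(\lambda;j,l)$ is $r(\lambda)$ if $j=0$, and is $(e;j,f(e)-j)$ if $j>0$ and $\lambda=e\lambda'$. The source is defined symmetrically. At an old vertex and at a new vertex, respectively, we compose by
\[
(\lambda;j,0)(\mu;0,l)=(\lambda\mu;j,l),\qquad
(\lambda e;j,i)(e\mu;f(e)-i,l)=(\lambda e\mu;j,l).
\]
The resulting category $\Lambda^f$ is the \emph{weighted delay} of $\Lambda$. This is the move \texttt{(D)}. The move \texttt{(T)}, which permutes the colors, lets us apply it in any color.
\end{definition}

\begin{examples}\label{ex:delay}
\begin{enumerate}
\item The delay of \cite{EFG} is the case where $f$ is $2$ on the delayed edges, $1$ on the remaining edges of color $1$, and $0$ on the other colors.
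\item On a $2$-graph, $ad_1-bd_2$ is a weight for all $a\ge1$ and $b\ge0$. For $d_1-d_2$, the new edges of color $2$ are the old squares.
\item Let $\Lambda$ have one vertex, edges $a_0,a_1$ of color $1$, edges $b_0,b_1$ of color $2$, and squares $a_ib_j=b_ia_j$. An ordinary delay of $a_1$ must also delay $a_0$. The weight $f(a_i)=1+i$, $f(b_i)=i-1$ subdivides $a_1$ alone. The adjacency matrices of $\Lambda^f$ are $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
\end{enumerate}
\end{examples}

\begin{theorem}\label{thm:delayKG}
The category $\Lambda^f$ is an essential $k$-graph. The cocycle $w=(f,c_2,\dots,c_k)$ is a time change of $X_\Lambda$, and there is a bracket-preserving conjugacy $X_\Lambda^w\cong X_{\Lambda^f}$.
\end{theorem}

\begin{proof}
For $m\in\Z^k$ write $m'=(m_2,\dots,m_k)$, and call $\Z\times\{m'\}$ the row $m'$. Let $(\lambda;j,l)$ have degree $m+n$. The function $a\mapsto f(\lambda(0,(a,m')))$, for $0\le a\le d_1(\lambda)$, is strictly increasing. It starts at a value at most $0$ and ends at a value at least $f(\lambda)$. So the value $j+m_1$ is attained at exactly one place in this row, either at a vertex or in the interior of an edge. Cutting $\lambda$ there gives marked paths of degrees $m$ and $n$; the side conditions hold because a path of positive weight involves color $1$. Any factorization with these degrees must cut at the same place. Thus $\Lambda^f$ is a $k$-graph, and it has finitely many paths of each degree.

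Since $f\ge1$ on edges of color $1$, the cocycle $w$ is a time change. For $x\in X_\Lambda$ and $m\in\Z^k$, let $p(m)$ be the last and $q(m)$ the first point in row $m'$ such that $f(x,p(m))\le m_1\le f(x,q(m))$. If $m\le n$ then $p(m)\le q(n)$, because $f\le0$ on the other colors. The formula
\begin{equation}\label{eq:hat}
\hat x(m,n)=\bigl(x(p(m),q(n));\ m_1-f(x,p(m)),\ f(x,q(n))-n_1\bigr)
\end{equation}
defines $\hat x\in X_{\Lambda^f}$, and $\widehat{\sigma^nx}=\sigma^{w(x,n)}\hat x$. So $\langle x,m\rangle\mapsto\sigma^m\hat x$ is a continuous equivariant map $X_\Lambda^w\to X_{\Lambda^f}$. Conversely, for $y\in X_{\Lambda^f}$ the marked paths $y(-N\one,N\one)$ are nested, and they exhaust a two-sided path of $\Lambda$ with a marked origin. This gives the inverse map. By \eqref{eq:hat}, the future of $\hat x$ at $m$ is given by $x(p(m),\infty)$ and the position of the mark, and similarly for the past. So brackets are preserved. Every vertex of $\Lambda^f$ lies on some $\hat x$, so $\Lambda^f$ is essential.
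\end{proof}

\begin{theorem}\label{thm:delayME}
The groupoids $\G_\Lambda$ and $\G_{\Lambda^f}$ are equivalent.
\end{theorem}

\begin{proof}
Formula \eqref{eq:hat} identifies $\Lambda^\infty$ with the compact open set $U$ of infinite paths in $\Lambda^f$ whose range is an old vertex. Shifting in color $1$ brings any infinite path into $U$, so $U$ is full. Every arrow of $\G_\Lambda$ has the form $(\lambda z,d(\lambda)-d(\mu),\mu z)$, and by lengthening $\lambda$ and $\mu$ in color $1$ we may assume that $f(\lambda),f(\mu)\ge0$. Send it to the arrow of $\G_{\Lambda^f}|_U$ given by the marked paths $(\lambda;0,0)$ and $(\mu;0,0)$. This defines a homomorphism which is a local homeomorphism. It is onto because a common tail of two paths in $U$ can be shifted into $U$. An arrow in its kernel is isotropy of degree $ne_1$ and weight $0$, which forces $n=0$. So $\G_\Lambda\cong\G_{\Lambda^f}|_U$.
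\end{proof}

\section{Sink deletion}\label{sec:sink}

We use sink deletion exactly as in \cite[Section 5]{EFG}. Given a sink $v$, the move \texttt{(S)} removes every vertex $v'$ with $v'\Lambda v\ne\emptyset$, along with all paths whose range is such a vertex. It is shown there that the removed vertices are sinks, and that what remains is a source-free $k$-graph $\Lambda_S$.

\begin{theorem}\label{thm:sink}
We have $X_{\Lambda_S}=X_\Lambda$, and $\G_{\Lambda_S}$ is equivalent to $\G_\Lambda$. If $\Lambda$ is cofinal, finitely many sink deletions turn it into a strongly connected $k$-graph.
\end{theorem}

\begin{proof}
No sink lies on a two-sided path, which gives the first claim. The groupoid $\G_{\Lambda_S}$ is the reduction of $\G_\Lambda$ to the paths whose range survives. If $z\in\Lambda^\infty$ and $N=|\Lambda^0|$, then $z(0,N\one)$ contains a cycle of nonzero diagonal degree. So $z(N\one)$ lies on a two-sided path and survives, and the reduction is full.

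Deleting sinks repeatedly, we reach an essential graph, which is cofinal if $\Lambda$ was. Let $v,v'$ be vertices of this graph. The past of a two-sided path through $v'$ contains a cycle $\gamma$ with $d(\gamma)\ge\one$ and $r(\gamma)\Lambda v'\neq\emptyset$. Cofinality, applied to $\gamma^\infty$, gives $v\Lambda r(\gamma)\ne\emptyset$. Hence $v\Lambda v'\ne\emptyset$.
\end{proof}

\section{Flow equivalence}\label{sec:flow}

A groupoid equivalence involves only one-sided paths, so we must first recover the two-sided ones. We view them as flats in the Cayley complex of the groupoid. As in the study of quasiflats by Bestvina, Kleiner, and Sageev \cite{BKS}, we locate the image of a flat through the support of a top-dimensional cycle.

\begin{theorem}\label{thm:rigid}
If $\Lambda$ and $\Gamma$ are strongly connected $k$-graphs with equivalent groupoids, then $X_\Lambda$ and $X_\Gamma$ are flow equivalent.
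\end{theorem}

Fix a groupoid $\G$ as in Theorem \ref{thm:CRST}, with unit space $\Lambda^\infty\sqcup\Gamma^\infty$. For a unit $u$, define a cube complex $C_u$ as follows. Its vertices are the arrows $g$ with $r(g)=u$ and $s(g)\in\Lambda^\infty$. The monoid $\N^k$ acts on them by $g\cdot n=g\,(s(g),n,\sigma^ns(g))$. For each vertex $g$ and each $I\subseteq\{1,\dots,k\}$ there is a cube with vertices $g\cdot\sum_{i\in J}e_i$, $J\subseteq I$.

The complex $C_u$ is connected, locally finite, and $k$-dimensional. We give its vertices the edge-path metric. Fixing a base vertex $g_0$, let the \emph{position} $\pi(g)\in\Z^k$ be the degree of $g_0^{-1}g$. Induction along an edge path shows that
\begin{equation}\label{eq:merge}
g\cdot(m-\pi(g))=g'\cdot(m-\pi(g'))\qquad\text{if }\dist(g,g')\le R\text{ and }m\ge\pi(g)+R\one.
\end{equation}
Translation in the direction $\one$ on the orthants $g\cdot\N^k$ defines a semiflow on $C_u$. By \eqref{eq:merge}, it carries the ball of radius $R$ about $g$ into the orthant of $g$ in a time depending only on $R$. So $C_u$ is \emph{uniformly contractible}: each ball of radius $R$ contracts inside the concentric ball of radius $R'$, where $R'$ depends only on $R$.

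A \emph{flat} in $C_u$ is a map $F$ from $\Z^k$ to the vertices with $F(n+a)=F(n)\cdot a$ for all $a\in\N^k$. It is isometric, and it spans a copy of $\R^k$. It defines a two-sided path $x$ by $x(n,\infty)=s(F(n))$. This identifies $X_\Lambda$ with the set of all flats modulo left translation by $\G$, with $x$ represented by $F_x(n)=(x^+,n,x(n,\infty))$. By \eqref{eq:merge}, any two flats in $C_u$ share an orthant, and two flats at finite Hausdorff distance differ only by a translation of the parameter.

Define $C'_u$ in the same way from $\Gamma$. By fullness and compactness there is a continuous map $\theta\colon\Lambda^\infty\to\G$ with $r(\theta(z))=z$ and $s(\theta(z))\in\Gamma^\infty$. Put $\varphi(g)=g\,\theta(s(g))$. If $g$ and $g'$ are adjacent, then $\varphi(g)^{-1}\varphi(g')$ lies in a fixed compact subset of $\G_\Gamma$. So $\varphi$ is Lipschitz on vertices. The same holds for the analogous map in the other direction, and both composites move points a bounded distance. Thus $\varphi$ is a quasi-isometry from $C_u$ to $C_u'$, with constants independent of $u$, and it commutes with left translation. Define a cocycle on $X_\Lambda$ by
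\[
w(x,n)=\text{the degree of }\varphi(F_x(0))^{-1}\varphi(F_x(n))\in\G_\Gamma.
\]

\begin{lemma}\label{lem:periodic}
There is $K$ such that, for every $x\in X_\Lambda$ with finite orbit, $\varphi(F_x)$ is within Hausdorff distance $K$ of a flat in $C'=C'_{x^+}$.
\end{lemma}

\begin{proof}
We measure positions in $C'$ from $\varphi(F_x(0))$. Let $L$ be the stabilizer of $x$. For $\ell\in L$, left translation by $g_\ell=(x^+,\ell,x^+)$ preserves $\varphi(F_x)$ and shifts positions by $A\ell:=w(x,\ell)$. An isotropy arrow is determined by its degree, so $A$ is injective. It extends to an invertible linear map of $\R^k$, and $w(x,n)-An$ is bounded.

Choose $\ell\in L$ with $A\ell\ge\one$. By \eqref{eq:merge}, some vertex $g$ of $C'$ satisfies $g_\ell g=g\cdot A\ell$. The orthants $g_\ell^{-j}g\cdot\N^k$, $j\geq0$, increase to a $g_\ell$-invariant flat $F'$, which we parametrize by position. Since any two flats share an orthant, $F'$ is the only $g_\ell$-invariant flat. It is therefore invariant under all of $L$, and $\dist(\varphi(F_x(n)),F'(w(x,n)))$ is bounded in $n$. It remains to find a bound which does not depend on $x$.

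By uniform contractibility, $\varphi\circ F_x$ extends to a continuous map $\Phi\colon\R^k\to C'$ sending each unit cube to within $K_0$ of the image of its vertices, where $K_0$ is independent of $x$. The maps $\Phi$ and $F'\circ A$ are a bounded distance apart. Uniform contractibility gives a homotopy between them with bounded tracks, and such a homotopy is proper. So the two maps send the fundamental class of $\R^k$ to the same locally finite homology class.

Let $\xi$ be an interior point of a $k$-cube of $F'$. As $C'$ has dimension $k$, we have $H_k(C',C'\setminus\{\xi\})\cong\Z$, and the class of $F'\circ A$ maps to $\pm1$ in this group. So $\Phi$ cannot miss $\xi$. Hence $F'$ lies in the $K_0$-neighborhood of $\varphi(F_x)$.

For each $m$, choose $n(m)$ with $\varphi(F_x(n(m)))$ within $K_0$ of $F'(m)$. The map $m\mapsto n(m)$ is a quasi-isometric embedding with constants independent of $x$. Lemma \ref{lem:dense} now gives the reverse inclusion with a uniform constant.
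\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:periodic} and \eqref{eq:merge}, there are $\varepsilon,K>0$ such that every $x$ with finite orbit satisfies:
\begin{enumerate}
\item[(a)] $|w(x,n)|\ge\varepsilon|n|-K$ for all $n$;
\item[(b)] for each $m$, the vertex $\varphi(F_x(n))\cdot(m-w(x,n))$ is the same for all $n$ with $m\ge w(x,n)+K\one$.
\end{enumerate}
These are closed conditions on $x$, and the finite orbits are dense. So they hold for every $x$, and $w$ is a time change. By Lemma \ref{lem:dense}, for each $m$ there is an $n$ as in (b). Let $F'_x(m)$ be the common value. Then $F_x'$ is a flat in $C'_{x^+}$. It depends continuously on $x$, and it is at finite Hausdorff distance from $\varphi(F_x)$.

Let $\Omega$ be the set of pairs $(F,F')$, consisting of a flat in some $C_u$ and a flat in $C'_u$ at finite Hausdorff distance from $\varphi(F)$, modulo left translation. We identify $\Omega$ with $X_\Lambda\times\Z^k$ by $(x,m)\mapsto(F_x,F'_x(\,\cdot+m))$. Translating the parameter of $F$ is then the action which defines $X_\Lambda^w$. By symmetry $\Omega$ is also $X_\Gamma\times\Z^k$. So forgetting $F$ gives a conjugacy $X_\Lambda^w\to X_\Gamma$.

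If $x^+=y^+$, then (b) with $n=0$ gives $F'_x(K\one)=F'_y(K\one)$. So if two sufficiently close points of $\Omega$ have the same future in $\Lambda$, they have the same future in $\Gamma$. The converse holds by symmetry. Thus the bracket $[\cdot,\cdot]'$ which $X_\Gamma$ inherits from $X_\Lambda^w$ has the same future-related pairs as its own bracket $[\cdot,\cdot]$.

Suppose that $y,y'\in X_\Gamma$ are close and have the same past, and put $z=[y,y']'$. Then $z$ and $y'$ have the same future. For all $j\geq0$ the points $\sigma^{-j\one}y$ and $\sigma^{-j\one}y'$ remain close. Hence $\sigma^{-j\one}z=[\sigma^{-j\one}y,\sigma^{-j\one}y']'$ remains close to $\sigma^{-j\one}y'$. So $z$ also has the past of $y'$, and $z=y'$. That is, $y$ and $y'$ are past-related for $[\cdot,\cdot]'$.

Finally, let $y,y'$ be any close points, and let $z=[y,y']$. We have shown that $[y,z]'=z$ and $[z,y']'=z$. Therefore $[y,y']'=[y,[z,y']']'=z$, and the two brackets agree.
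\end{proof}

\section{Hyperbolic directions}\label{sec:hyp}

We need to know when a time change of $X_\Lambda$ is again the path space of a $k$-graph. The criterion below is related to Nasu's LR textile systems \cite{Nas} and to the Markov directions of \cite{BL}. Throughout this section, $X$ is a $\Z^k$-space with a bracket.

\begin{definition}
A set $A\subseteq X\times\Z^k$ \emph{contracts $\rho^\pm$} if there is $\delta>0$ such that $\rho^\pm(\sigma^nx,\sigma^ny)\to0$ as $|n|\to\infty$, uniformly over $(x,n)\in A$ and $y$ with $\rho^\pm(x,y)<\delta$. A nonzero $q\in\Z^k$ is \emph{hyperbolic} if $X\times\N q$ contracts $\rho^+$ and $X\times(-\N q)$ contracts $\rho^-$.
\end{definition}

For example, every $q\ge\one$ is hyperbolic for $X_\Lambda$.

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item If $A$ contracts $\rho^\pm$, it is equicontinuous: $\rho^\pm(\sigma^nx,\sigma^ny)\to0$ as $\rho^\pm(x,y)\to0$, uniformly over $(x,n)\in A$.
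\item If $A$ and $B$ contract $\rho^\pm$, then so does $\{(x,n+n'):(x,n)\in A,\ (\sigma^nx,n')\in B\}$.
\item If $q$ is hyperbolic and $m\in\Z^k$, then $Nq+m$ is hyperbolic for all large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use contraction when $|n|$ is large, and invariance of the bracket for the finitely many remaining $n$. For (2), use (1) to choose $\delta$ so that $A$ maps $\delta$-close pairs to pairs which $B$ contracts. If $|n+n'|$ is large, then $|n|$ or $|n'|$ is large, and the claim follows from contraction and equicontinuity. For (3), let $\delta$ be the constant for $q$. When $N$ is large, $\sigma^{(N-1)q+m}$ preserves the set of pairs with $\rho^+<\delta$, and hence so do its powers. Then $\sigma^{j(Nq+m)}=\sigma^{jq}\sigma^{j((N-1)q+m)}$ contracts these pairs as $j\to\infty$. The argument for $\rho^-$ is the same.
\end{proof}

\begin{lemma}\label{lem:rays}
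Let $w$ be a time change of $X$. A nonzero $q$ is hyperbolic for $X^w$ if and only if, for every $R$ and both signs, the set $\{(x,n):\dist(w(x,n),\pm\N q)\le R\}$ contracts $\rho^\pm$.
\end{lemma}

\begin{proof}
We treat the sign $+$, and take $R$ large enough for Lemma \ref{lem:dense}. Given $x$, let $n_0=0,n_1,n_2,\dots$ be any sequence such that $b_j=jq-w(x,n_j)$ has $|b_j|\le R$. The steps $n_{j+1}-n_j$ are uniformly bounded, and $|n_j|$ is coarsely comparable to $j$. For $x'$ near $x$, put $y=\langle x,0\rangle$ and $y'=\langle x',0\rangle$. Then $\sigma^{jq}y=\langle\sigma^{n_j}x,b_j\rangle$. We also have $\sigma^{jq}y'=\langle\sigma^{n_j}x',b_j\rangle$, provided that $\sigma^{n_i}x$ and $\sigma^{n_i}x'$ are close for all $i<j$, because $w$ is locally constant.

Over the compact set $X\times\{|b|\le R\}$, the covering map is uniformly a local homeomorphism, and it preserves brackets. By induction on $j$, therefore, the pairs $(\sigma^{n_j}x,\sigma^{n_j}x')$ all have small $\rho^+$ if and only if the pairs $(\sigma^{jq}y,\sigma^{jq}y')$ do. In that case one sequence of distances tends uniformly to $0$ if and only if the other does. Under either hypothesis of the lemma, equicontinuity supplies the required smallness. Finally, every close pair in $X^w$ is a bounded translate of such a pair $(y,y')$.
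\end{proof}

\begin{theorem}\label{thm:recognize}
If $e_1,\dots,e_k$ are hyperbolic for $X$, then $X$ is conjugate to $X_\Gamma$ for an essential $k$-graph $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:contract}, $X\times(\pm\N^k)$ contracts $\rho^\pm$, say with constant $\delta$. Choose a clopen partition of $X$ so fine that, for $x,y$ in the same member, $z=[x,y]$ satisfies
\[
\rho^+(z,y)<\delta,\qquad\rho^-(z,x)<\delta,\qquad\sigma^{\pm e_i}z=[\sigma^{\pm e_i}x,\sigma^{\pm e_i}y].
\]
Say that $x$ and $y$ \emph{agree at $n$} if $\sigma^nx$ and $\sigma^ny$ lie in the same member. Choose $R\geq1$ so that, for $n\in\N^k$ with $|n|\ge R$, the map $\sigma^{\pm n}$ sends pairs with $\rho^\pm<\delta$ into a common member. The bracket commutes with the shift along any lattice path on which $x$ and $y$ agree. This gives:
\begin{quote}
$(*)$ If $x$ and $y$ agree on a connected set containing $0$, $a$, and $b$, then $[x,y]$ agrees with $y$ at every $j\ge a$ with $|j-a|\ge R$, and with $x$ at every $j\le b$ with $|b-j|\ge R$.
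\end{quote}

For $n\in\N^k$, let $B_n=\{j:-R\one\le j\le n+R\one\}$. Let $\Gamma^n$ be the finite set of patterns which points of $X$ display on $B_n$ with respect to the partition. The range and source of a pattern are its restrictions to $B_0$ and to $B_0+n$. We claim that any $\lambda\in\Gamma^m$ and $\mu\in\Gamma^n$ with $s(\lambda)=r(\mu)$ extend to a unique element of $\Gamma^{m+n}$.

For existence, let $x$ display $\lambda$ on $B_m-m$ and let $y$ display $\mu$ on $B_n$. They agree on $B_0$, so $(*)$ applies with $a=-R\one$ and $b=R\one$. A point $j\ge a$ with $|j-a|<R$ lies in $B_0$ and has $|b-j|\ge R$. At such a point $[x,y]$ agrees with $x$, and hence with $y$. So $[x,y]$ agrees with $y$ on all of $a+\N^k$. Symmetrically, it agrees with $x$ on $b-\N^k$. It therefore displays both patterns.

For uniqueness, suppose that $x$ and $y$ agree on $B_m\cup(B_n+m)$. Apply $(*)$ with $a=-R\one$ and $b=m+n+R\one$. At each $j\in B_{m+n}$ whose distance from both $a$ and $b$ is at least $R$, both $x$ and $y$ agree with $[x,y]$. The other points of $B_{m+n}$ lie in $B_0$ or $B_0+m+n$. So $x$ and $y$ agree on $B_{m+n}$.

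The claim makes $\Gamma=\bigsqcup_n\Gamma^n$ an essential $k$-graph. The coding map $X\to X_\Gamma$ is continuous and equivariant, and it is onto by compactness. If $x$ and $y$ agree everywhere, then $\sigma^a[x,y]=[\sigma^ax,\sigma^ay]$ for all $a$. Contracting from $a=-N\one$ gives $[x,y]=y$ as $N\to\infty$, and contracting from $a=N\one$ gives $[x,y]=x$. So the coding map is injective.
\end{proof}

\section{Completeness}\label{sec:complete}

From now on $k=2$. Call a time change $w$ of $X$ \emph{graphical} if $X^w$ is conjugate to $X_{\Lambda_w}$ for some essential $2$-graph $\Lambda_w$. By Theorem \ref{thm:williams}, the move equivalence class of $\Lambda_w$ depends only on $w$. We first show that changing one coordinate of $w$ can be done by moves.

\begin{lemma}\label{lem:step}
Let $(u,v)$ and $(u',v)$ be graphical time changes of $X$. Suppose that, on each set where $v$ is bounded, $u'\to+\infty$ uniformly as $u\to+\infty$. Then $\Lambda_{(u,v)}$ and $\Lambda_{(u',v)}$ are move equivalent. The same holds with the two coordinates exchanged.
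\end{lemma}

\begin{proof}
Let $Y=X^{(u,v)}$, identified with the path space of $\Lambda_{(u,v)}$. Let $g$ be the transfer of $u'$ to $Y$. By Lemma \ref{lem:transfer}(1) and the hypothesis, there is $N\geq1$ with $g(y,Ne_1)\ge1$ for all $y$. Put
\[
f(y,n)=\sum_{i=0}^{N-1}g(\sigma^{ie_1}y,n)-Ln_2,
\]
where $L\ge0$ is so large that $f(\cdot,e_2)\le0$. Then $f(y,e_1)=g(y,Ne_1)\ge1$, and $f$ is cohomologous to the transfer of $Nu'-Lv$. By Remark \ref{rmk:functor}, we may take $f$ to be a weight on an iterated in-splitting of $\Lambda_{(u,v)}$. By Theorem \ref{thm:delayKG} and Lemma \ref{lem:transfer}, the corresponding weighted delay has path space $X^{(Nu'-Lv,\,v)}$. The weighted delay of $\Lambda_{(u',v)}$ by $Nd_1-Ld_2$ has the same path space. Theorem \ref{thm:williams} now applies. For the last statement, use the move \texttt{(T)}.
\end{proof}

For the next three lemmas, let $\Lambda$ and $\Gamma$ be strongly connected, and assume that $X=X_\Lambda$ is infinite. Let $c'=(c_1',c_2')$ be a time change of $X$ with a bracket-preserving conjugacy $X^{c'}\cong X_\Gamma$. Put
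\[
t=c_1-c_2,\qquad t'=c_1'-c_2',\qquad t_s=(1-s)t+st'\quad(0\le s\le1).
\]
The level lines of $t$ and $t'$ are the diagonals of $\Lambda$ and of $\Gamma$. We begin by finding a height function which increases along both. The letters $\varepsilon$ and $C$ denote positive constants which may change from line to line.

\begin{lemma}\label{lem:height}
There is a homomorphism $h\colon\Z^2\to\Z$ such that $h(\one)>0$ and
\begin{equation}\label{eq:height}
\pm h(n)\ge\varepsilon|c'_2(x,n)|-C(1+|t'(x,n)|)\qquad\text{whenever }\pm c_2'(x,n)\ge0.
\end{equation}
In particular, $(h,t')$ is a time change of $X$.
\end{lemma}

\begin{proof}
Let $\nu$ be the cocycle on $X_\Gamma\cong X^{c'}$ from Lemma \ref{lem:transfer}. After in-splitting $\Gamma$, we may assume that $\nu$ is cohomologous to a functor $g\colon\Gamma\to\Z^2$. The in-split graph is still strongly connected, since its path space is transitive and has dense finite orbits. Let $\gamma_1,\dots,\gamma_r$ be the simple cycles of the finite directed graph with edge set $\Gamma^{\one}$. We claim that $0$ is not in the convex hull of $\one,g(\gamma_1),\dots,g(\gamma_r)$.

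Otherwise $\sum_ia_ig(\gamma_i)=-b\one$ for some $a_i,b\in\N$, with the $a_i$ not all zero. Using fixed connecting paths $\mu_i$, form the cycle
\[
\gamma=\gamma_1^{Na_1}\mu_1\gamma_2^{Na_2}\mu_2\cdots\gamma_r^{Na_r}\mu_r.
\]
Then $d(\gamma)=Na\one+O(1)$ for some $a>0$, and $g(\gamma)=-Nb\one+O(1)$. Since $\nu$ is a time change, $b>0$. So for large $N$, the vectors $\ell=d(\gamma)$ and $q=g(\gamma)$ satisfy $\ell\ge\one$ and $-q\ge\one$.

Let $y\in X_\Gamma$ be the path which repeats $\gamma$, and let $x=x_y$. The section of Lemma \ref{lem:transfer} conjugates $\sigma^\ell$ near $y$ to $\sigma^q$ near $x$, and it preserves brackets. Let $x'$ be close to $x$ and future-related to it. As $\ell$ is hyperbolic for $X_\Gamma$, the distance $\rho^+(x,\sigma^{jq}x')$ stays small for all $j\ge0$. As $-q$ is hyperbolic for $X$, applying $\sigma^{-jq}$ and letting $j\to\infty$ gives $x'=x$. The same holds for past-related points. Thus any $x'$ near $x$ satisfies $x'=[[x',x],[x,x']]=x$. So $x$ is an isolated point with finite orbit. By transitivity $X$ is finite, a contradiction.

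By the claim, some integral $h$ is positive on $\one$ and on each $g(\gamma_i)$. A path of degree $j\one$ decomposes into simple cycles and a remainder of bounded length, so $h(\nu(y,j\one))\ge\varepsilon j-C$ for $j\geq0$. Now write $c'=c_2'\one+t'e_1$ and use Lemma \ref{lem:transfer}(2). This gives \eqref{eq:height} for the sign $+$. The other sign follows on replacing $(x,n)$ by $(\sigma^nx,-n)$. Finally, \eqref{eq:height} bounds $|c'|$ by a multiple of $1+|h|+|t'|$, so $(h,t')$ is a time change.
\end{proof}

Choose $p\in\Z^2$ with $h(p)=0$ and $t(p)>0$.

\begin{lemma}\label{lem:orient}
After exchanging the colors of $\Gamma$ if necessary, we have
\begin{equation}\label{eq:uniform}
t_s(x,jp)\ge\varepsilon j-C\quad(j\ge0)\qquad\text{and}\qquad|h(n)|+|t_s(x,n)|\ge\varepsilon|n|-C,
\end{equation}
with constants independent of $s\in[0,1]$.
\end{lemma}

\begin{proof}
Since $(h,t')$ is a time change, $|t'(x,jp)|\to\infty$ uniformly as $j\to\infty$. Replacing $x$ by $\sigma^{e_i}x$ changes $t'(x,jp)$ by an amount which is bounded independently of $j$. So for a fixed large $j_0$, the sign of $t'(x,j_0p)$ is a continuous invariant function of $x$. It is constant by transitivity. Exchanging the colors of $\Gamma$ negates $t'$ and preserves \eqref{eq:height} up to the constants. We may thus assume that $t'(x,j_0p)\ge1$ for all $x$. The first inequality follows for $t'$ by the cocycle identity, and then for $t_s$ by convexity. For the second, write $n=a\one+jp+O(1)$, and note that $|a|\le C(|h(n)|+1)$ and $|t_s(x,n)|\ge\varepsilon|j|-C(|a|+1)$.
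\end{proof}

Call a rational-valued cocycle $\tau$ on $X$ \emph{steep} if, for every $R$ and both signs, the set
\[
A_R^\pm(\tau)=\{(x,n):|\tau(x,n)|\le R,\ \pm h(n)\ge-R\}
\]
contracts $\rho^\pm$. Steepness is unchanged when $\tau$ is multiplied by a nonzero rational. The key point is that it also survives convex combination.

\begin{lemma}\label{lem:steep}
There is $N\ge1$ such that $t_s$ and $t_s-h/N$ are steep for all rational $s\in[0,1]$.
\end{lemma}

\begin{proof}
The vector $\one$ is hyperbolic for $X^{c'}\cong X_\Gamma$. By \eqref{eq:height} and Lemma \ref{lem:rays}, $t'$ is steep. By Lemma \ref{lem:rays} again, $e_1$ is hyperbolic for $X^{(h,t')}$. Then so is $(N,1)$ for all large $N$, by Lemma \ref{lem:contract}(3). A third application of Lemma \ref{lem:rays} shows that $t'-h/N$ is steep. The same reasoning applies to $t$. Fix an $N$ which works for both.

Let $(\tau,\tau')$ be either $(t,t')$ or $(t-h/N,\,t'-h/N)$. Fix $0<s<1$ and put $\tau_s=(1-s)\tau+s\tau'$. The cocycle $\tau$ is linear, with $\tau(p)>0$. So there is $q\in\Z^2$ with $\tau(q)=0$ and $h(q)>0$. We will show that every element of $A_R^+(\tau_s)$ is a step along a level line of $\tau$ followed by a step along a level line of $\tau'$. The implied constants below depend on $R$ and $s$, but not on $x$ or $n$.

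Let $(x,n)\in A_R^+(\tau_s)$, and write $n=Jq+ap+O(1)$ with $J\in\N$ and $a\in\Z$. Suppose that $\tau'(x,n)\ge0$; in the other case, reverse the inequalities. Since $\tau_s(x,n)$ is bounded, $\tau(n)\le O(1)$, and hence $a\le O(1)$. By \eqref{eq:uniform}, $\tau'$ is coarsely increasing in the direction $p$. Therefore
\[
0\le\tau'(x,n)\le\tau'(x,Jq)+O(1).
\]
The sequence $\tau'(x,jq)$, $0\le j\le J$, starts at $0$ and has bounded increments. So some $j$ in this range satisfies $\tau'(x,jq)=\tau'(x,n)+O(1)$. For this $j$ we have
\[
(x,jq)\in A_0^+(\tau)\qquad\text{and}\qquad(\sigma^{jq}x,\,n-jq)\in A^+_{R'}(\tau'),
\]
where $R'$ depends only on $R$ and $s$. By Lemma \ref{lem:contract}(2), $A_R^+(\tau_s)$ contracts $\rho^+$. Replacing $q$ by $-q$ gives the statement for $A_R^-(\tau_s)$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $\Lambda$ and $\Gamma$ be strongly connected $2$-graphs. If $X_\Lambda$ and $X_\Gamma$ are flow equivalent, then $\Lambda$ and $\Gamma$ are move equivalent.
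\end{theorem}

\begin{proof}
First suppose that $X=X_\Lambda$ is infinite, and keep the notation above. Let $N$ be as in Lemma \ref{lem:steep}, and let $M$ be a large integer. For $s\in\{0,1/M,\dots,1\}$, define integer-valued cocycles
\[
u_s=Mt_s,\qquad v_s=M(h-Nt_s).
\]
Both are steep. We claim that the pairs $w=(u_{s'},v_s)$, with $s'=s$ or $s'=s+1/M\le1$, are graphical time changes.

The difference $u_{s'}-u_s$ is $0$ or $t'-t$. So $|u_{s'}-u_s|\le C_0|n|$, with $C_0$ independent of $M$. Since $Mh=Nu_s+v_s$, inequality \eqref{eq:uniform} gives
\[
|u_{s'}|+|v_s|\ge\frac{M}{N+1}(\varepsilon|n|-C)-C_0|n|.
\]
So $w$ is a time change when $M$ is large.

Now consider a set on which one coordinate of $w$ is bounded. On this set either $t_{s'}$ or $t_s-h/N$ is bounded. By \eqref{eq:uniform}, $|n|\le C_1|h(n)|+O(1)$ there, with $C_1$ independent of $M$ and $s$. If $M\ge2NC_0C_1$, it follows that on this set
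\begin{equation}\label{eq:sign}
|Nu_{s'}+v_s-Mh|=N|u_{s'}-u_s|\le\tfrac12M|h|+O(1).
\end{equation}
So the other coordinate of $w$ tends to $\pm\infty$ exactly when $h$ does, and with the same sign. Hence each set $\{\dist(w,\pm\N e_1)\le R\}$ lies in some $A^\pm_{R'}(v_s)$, and each set $\{\dist(w,\pm\N e_2)\le R\}$ lies in some $A^\pm_{R'}(u_{s'})$. By Lemma \ref{lem:rays}, $e_1$ and $e_2$ are hyperbolic for $X^w$. Theorem \ref{thm:recognize} proves the claim.

Consider the chain of time changes
\[
(Mt,c_2),\ (u_0,v_0),\ (u_{1/M},v_0),\ (u_{1/M},v_{1/M}),\ \dots,\ (u_1,v_1),\ (Mt',c_2').
\]
The first and last are also graphical. By Theorem \ref{thm:delayKG} and Lemma \ref{lem:transfer}, their graphs are the weighted delays of $\Lambda$ and $\Gamma$ by $Md_1-Md_2$. Consecutive terms share a coordinate, since $u_0=Mt$ and $u_1=Mt'$. Where the shared coordinate is bounded, the other coordinate of each term tends to $+\infty$ exactly when $h$ does. This follows from \eqref{eq:sign} for the inner terms, from $h(\one)>0$ for the first, and from \eqref{eq:height} for the last. By Lemma \ref{lem:step}, consecutive graphs are move equivalent. Hence so are $\Lambda$ and $\Gamma$.

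Now suppose that $X_\Lambda$ is finite. Then $X_\Gamma$ is finite too, and each is a single orbit. It suffices to show that $\Lambda$ is move equivalent to $B_1\times B_1$, whose path space is a point. Write $X_\Lambda=\Z^2/L$, where $L$ has a basis $(a,0),(-b,m)$ with $a,m\ge1$ and $b\ge0$. The time change $(ac_1-bc_2,\,mc_2)$ of a point gives $\Z^2/L$. The time change $(ac_1-bc_2,\,c_2)$ gives the path space of a weighted delay of $B_1\times B_1$. Lemma \ref{lem:step} joins the two graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Permuting colors does not change the groupoid up to isomorphism, so (1) implies (2) by Theorems \ref{thm:splitKG}, \ref{thm:delayME}, and \ref{thm:sink}. Conditions (2) and (3) are equivalent by Theorem \ref{thm:CRST}. For the remaining implications, Theorem \ref{thm:sink} lets us assume that both graphs are strongly connected. Then (2) implies (4) by Theorem \ref{thm:rigid}, and (4) implies (1) by Theorem \ref{thm:complete}.
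\end{proof}

We close with two remarks on the sharpness of the theorem.

\begin{remark}
The move \texttt{(D)} cannot be replaced by the delay of \cite{EFG}. Consider the number of vectors among $e_1,e_2$ which are hyperbolic for $X_\Lambda$. It is unchanged by \texttt{(I)}, \texttt{(O)}, \texttt{(S)}, and \texttt{(T)}. An ordinary delay has a weight which vanishes on color $2$, so its time change preserves the four coordinate half-axes. By Lemma \ref{lem:rays}, it too leaves the number unchanged. For $B_2\times B_2$ this number is $0$. For the weighted delay of $B_2\times B_2$ by $d_1-d_2$, the vector $e_2$ is hyperbolic.
\end{remark}

\begin{remark}\label{rmk:gap}
In rank one, a Morita equivalence class of simple Cuntz--Krieger algebras contains at most two flow equivalence classes, and the Cuntz splice exchanges them \cite{Ror}. In rank two there can be infinitely many. The $2$-graphs $B_2\times B_n$, $n\ge2$, all have $C^*$-algebra $\mathcal O_2\otimes\mathcal O_n\cong\mathcal O_2$. Their groupoids are pairwise non-isomorphic by \cite[Theorem 5.12]{Mat}. Each is isomorphic to its reduction to any nonempty compact open set, so they are pairwise inequivalent. By Theorem \ref{thm:main}, any further move which helps to classify simple $2$-graph algebras up to Morita equivalence must fail to preserve the diagonal.
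\end{remark}

\begin{thebibliography}{EFG+22}

\bibitem[AGNR24]{AGNR} M.~Amann, L.~Gallagher, R.~Norton, and E.~Ruiz, \emph{A new geometric Morita invariant for higher rank graph $C^*$-algebras}, arXiv:2411.19816.

\bibitem[BKS16]{BKS} M.~Bestvina, B.~Kleiner, and M.~Sageev, \emph{Quasiflats in CAT(0) 2-complexes}, Algebr. Geom. Topol. \textbf{16} (2016), 2663--2676.

\bibitem[BL97]{BL} M.~Boyle and D.~Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem[BGG+25]{BGG} S.~Brooker, P.~Ganesan, E.~Gillaspy, Y.-F.~Lin, D.~Pask, and J.~Plavnik, \emph{Relating insplittings of 2-graphs and of textile systems}, arXiv:2506.21708.

\bibitem[CEOR19]{CEOR} T.~M. Carlsen, S.~Eilers, E.~Ortega, and G.~Restorff, \emph{Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids}, J. Math. Anal. Appl. \textbf{469} (2019), 1088--1110.

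\bibitem[CR19]{CR} T.~M. Carlsen and J.~Rout, \emph{Orbit equivalence of higher-rank graphs}, arXiv:1903.07179.

\bibitem[CRST21]{CRST} T.~M. Carlsen, E.~Ruiz, A.~Sims, and M.~Tomforde, \emph{Reconstruction of groupoids and $C^*$-rigidity of dynamical systems}, Adv. Math. \textbf{390} (2021), 107923; arXiv:1711.01052.

\bibitem[CK80]{CK} J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem[EFG+22]{EFG} C.~Eckhardt, K.~Fieldhouse, D.~Gent, E.~Gillaspy, I.~Gonzales, and D.~Pask, \emph{Moves on $k$-graphs preserving Morita equivalence}, Canad. J. Math. \textbf{74} (2022); arXiv:2006.13441.

\bibitem[ERRS21]{ERRS} S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W. S\o{}rensen, \emph{The complete classification of unital graph $C^*$-algebras: geometric and strong}, Duke Math. J. \textbf{170} (2021), 2421--2517.

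\bibitem[FKPS19]{FKPS} C.~Farsi, A.~Kumjian, D.~Pask, and A.~Sims, \emph{Ample groupoids: equivalence, homology, and Matui's HK conjecture}, M\"unster J. Math. \textbf{12} (2019), 411--451.

\bibitem[Fri82]{Fri} D.~Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

\bibitem[JM99]{JM} A.~S.~A. Johnson and K.~M. Madden, \emph{The decomposition theorem for two-dimensional shifts of finite type}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1533--1543.

\bibitem[KP00]{KP00} A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem[KP03]{KP03} A.~Kumjian and D.~Pask, \emph{Actions of $\Z^k$ associated to higher rank graphs}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1153--1172.

\bibitem[Lip22]{Lip} S.~J. Lippert, \emph{Refinement of higher-rank graph reduction}, arXiv:2211.17156.

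\bibitem[MM14]{MM} K.~Matsumoto and H.~Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. \textbf{54} (2014), 863--877.

\bibitem[Mat16]{Mat} H.~Matui, \emph{\'Etale groupoids arising from products of shifts of finite type}, Adv. Math. \textbf{303} (2016), 502--548.

\bibitem[Nas95]{Nas} M.~Nasu, \emph{Textile systems for endomorphisms and automorphisms of the shift}, Mem. Amer. Math. Soc. \textbf{114} (1995), no.~546.

\bibitem[PS75]{PS} W.~Parry and D.~Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology \textbf{14} (1975), 297--299.

\bibitem[RS07]{RS} D.~I. Robertson and A.~Sims, \emph{Simplicity of $C^*$-algebras associated to higher-rank graphs}, Bull. Lond. Math. Soc. \textbf{39} (2007), 337--344.

\bibitem[R\o{}r95]{Ror} M.~R\o{}rdam, \emph{Classification of Cuntz--Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

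\bibitem[S\o{}r13]{Sor} A.~P.~W. S\o{}rensen, \emph{Geometric classification of simple graph algebras}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1199--1220.

\bibitem[Wil73]{Wil} R.~F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153.

\end{thebibliography}

\end{document}
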